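\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\bt}{\mathbf{t}}

\title{Data Auctions with Externalities via Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm that buys data may harm its competitors, and a seller can charge for
withholding the data as well as for supplying it. Agarwal, Dahleh, Horel and Rui
proved that when firms privately know the harm they cause, one threshold per firm
maximizes revenue among all Bayesian mechanisms. We prove this theorem by summing
incentive constraints along a finite grid. The proof uses no characterization of
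truthful mechanisms, no convex analysis and no envelope formula, and it shows that
thresholds remain optimal without regularity or densities. The same argument
treats firms that know the harm they suffer. There, the allocation rule previously
stated for restricted-dependency mechanisms turns out not to be optimal. We give a
counterexample and prove the corrected theorem.
\end{abstract}

\paragraph{Keywords:} Data Markets, Optimal Auctions, Externalities, Posted Prices

\section{Introduction}

Data can be copied at no cost, so its seller is never short of supply. What limits
sales is competition among the buyers, since better predictions for one firm mean
lower profits for its rivals. \citet{ADHR}, henceforth ADHR, model this as the
auction of a digital good to $n$ firms. Each firm privately knows its value for
the data and $n-1$ externalities: either those it suffers (Scenario~1) or those it
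causes (Scenario~2).

Their main theorem on revenue, the one that holds for multidimensional types and
unrestricted mechanisms, concerns Scenario~2 (ADHR, Section~4.2). It says that the
optimal auction is a posted price and an entry fee for each firm. Its proof first
describes every truthful mechanism and then optimizes over that description. We
ask:

\begin{center}
\textit{Can the optimality of thresholds be read directly off the incentive
constraints?}
\end{center}

\paragraph{A Direct Proof.}
Regard the harm caused by a firm as the seller's cost of serving it. Up to a
constant, revenue is then a sum of $n$ single-buyer profits. The remaining
difficulty is that both the cost and the allocation depend on the buyer's whole
type. We pick one arbitrary type above each point of a grid of values. The
increments of the allocation along these types define a lottery over posted
prices. Every other type is sandwiched between two neighbors on the grid, so the
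mechanism earns at most what the lottery earns, plus an error that vanishes with
the mesh. A lottery cannot beat its best price. The complete proof consists of
Appendices~\ref{app:lemma} and~\ref{app:main} and uses no outside result from
auction theory.

\paragraph{The Other Threshold Rules, and a Correction.}
Other choices of the cost in the same inequality give ADHR's efficient mechanism
in Scenario~2 and their optimal mechanism for single-dimensional types in
Scenario~1. Their theorem on restricted-dependency mechanisms (ADHR,
Section~4.1.2) is false as stated: with two bidders and uniform types, its rule
earns at most half of the optimum. We prove it with the virtual externality
$\eta+F(\eta)/f(\eta)$ replaced by $\eta-(1-F(\eta))/f(\eta)$.

\paragraph{Outline of the Paper.}
Section~\ref{sec:model} gives the model and the single-buyer inequality.
Sections~\ref{sec:rev} and~\ref{sec:sw} apply it to revenue and to welfare, and
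Section~\ref{sec:disc} compares the old and new arguments. Proofs are in the
appendices.

\subsection{Related Work}

\paragraph{Auctions with Externalities.}
The only earlier proof of the main theorem that we know is that of ADHR. It adapts
the single-item analysis of \citet{JMS96}, from which come two ideas that also
underlie our argument: an absent bidder should be threatened with her worst
allocation, and reports of outgoing externalities are of essentially no use to the
seller. Incoming externalities were studied by \citet{JMS99}. \citet{FS07} show
that type-dependent outside options can change the optimal allocation, which is
the effect behind our correction. The corrected rule sums virtual values in the
way familiar from the private supply of a public good \citep{GH86}.

\paragraph{Optimality of Posted Prices.}
For a scalar type and a constant cost, our Lemma~\ref{lem:price} is the classical
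theorem of \citet{M81} and \citet{RZ83}. Viewing a mechanism as a mixture of
posted prices is also well known \citep{MV07,B15}; the mixture is usually obtained
after the envelope formula. Summing adjacent incentive constraints is standard for
finite type spaces; see \citet{V11} and, recently, \citet{Y26}. \citet{AH22} give
an elementary treatment of payment uniqueness. None of these ideas is ours. Our
contribution is to run the finite summation directly on the multidimensional type
space with a type-dependent cost, so that the reduction to one dimension and the
payment formula both become unnecessary.

\section{Model}\label{sec:model}

\subsection{Valuations and Private Types}

We follow the model of ADHR. The bidders form the set $N=\{1,\dots,n\}$. Every
$x\in[0,1]^n$ is a feasible allocation, and bidder $i$, on paying $p_i$, has
utility
\[
  v_ix_i-\sum_{j\ne i}\eta_{i\gets j}x_j-p_i .
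\]
All parameters are non-negative and lie in bounded intervals, with
$v_i\in[\underline v_i,\bar v_i]$.

\smallskip
\textbf{Scenario 1: Incoming Externalities.} The type is
$t_i=(v_i,(\eta_{i\gets j})_{j\ne i})$.

\textbf{Scenario 2: Outgoing Externalities.} The type is
$t_i=(v_i,(\eta_{j\gets i})_{j\ne i})$.
\smallskip

The type space $T_i$ is the product of the corresponding intervals. In Scenario~2
it may be any measurable subset on which $v_i$ takes all values in
$[\underline v_i,\bar v_i]$, which covers single-dimensional types. Types are
independent across bidders. The coordinates of one type may be correlated.

\subsection{Auction Design Setup}

A mechanism $(x,p)$ maps bids to allocations and payments. A bid is a type or the
symbol $\emptyset$, and a bidder who bids $\emptyset$ receives and pays nothing.
Let $V_i(\hat t_i;t_i)$ be the expected utility of type $t_i$ from bidding
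$\hat t_i$ against truthful opponents. The mechanism is \emph{Bayes--Nash
incentive compatible} (BNIC) and \emph{interim individually rational} (IR) if,
respectively,
\[
  V_i(t_i;t_i)\ge V_i(\hat t_i;t_i)
  \quad\text{and}\quad
  V_i(t_i;t_i)\ge V_i(\emptyset;t_i)
  \qquad\text{for all } i\in N,\ t_i,\hat t_i\in T_i .
\]
Its revenue is $\rev=\sum_i\E[p_i(\bt)]$. Mechanisms are measurable, and payments
are integrable both ex ante and for each own bid. (For non-negative payments this
follows from IR.) The \emph{full threat} is the outside option that sets $x_j=1$
for all $j\ne i$ when $i$ bids $\emptyset$.

If a random variable $w$ has distribution function $F$ and a positive density $f$
on $[a,b]$, its \emph{virtual value} is $\phi(s)=s-(1-F(s))/f(s)$. We have
\begin{equation}\label{eq:virtual}
  s\,(1-F(s))=\E[\phi(w)\ind{w\ge s}],\qquad s\in[a,b],
\end{equation}
because both sides are absolutely continuous, vanish at $b$, and have derivative
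$-\phi f$.

\subsection{A Single Buyer}

In the next lemma a buyer of type $t$ has value $v(t)$, receives the quantity
$y(t)$ and pays $q(t)$. Serving her costs $c(t)$ per unit.

\begin{lemma}[Posted-Price Bound]\label{lem:price}
Let $t$ be a random element of a space $T$, and let $v,y,q,c$ be real measurable
functions on $T$. Suppose that $v$ maps $T$ onto $[a,b]\subset[0,\infty)$, that
$v(t)$ has no atoms, that $0\le y\le1$, and that $c(t)$ is integrable. If for all
$t,t'\in T$
\begin{align}
  q(t)-q(t')&\le v(t)\,\big(y(t)-y(t')\big),\label{eq:ic}\\
  q(t)&\le v(t)\,y(t),\label{eq:ir}
\end{align}
then
\[
  \E[q-cy]\le\max_{s\in[a,b]}H(s),
  \qquad\text{where } H(s)=\E[(s-c)\ind{v\ge s}].
\]
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. Both sides are well defined: $q$ is
bounded by \eqref{eq:ic}, and $H$ is continuous because $v$ has no atoms. Note
that $y$, $q$ and $c$ need not be functions of $v$.

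\section{Revenue Maximization}\label{sec:rev}

\subsection{Revenue Maximization in Scenario 2: Outgoing Externalities}

Let $c_i=\sum_{j\ne i}\eta_{j\gets i}$ be the total harm caused by bidder $i$. It
is a function of $t_i$. Put
\[
  H_i(s)=\E[(s-c_i)\ind{v_i\ge s}],\qquad s\in[\underline v_i,\bar v_i].
\]

\begin{theorem}[Optimal Mechanism, Scenario 2]\label{thm:main}
Suppose that no $v_i$ has atoms.
\begin{enumerate}
\item[(i)] If $\tau_i$ maximizes $H_i$ for each $i$, then the mechanism
\begin{equation}\label{eq:mech}
  x_i(\bt)=\ind{v_i\ge\tau_i},\qquad
  p_i(\bt)=\tau_i\,x_i(\bt)+\sum_{j\ne i}\E\big[\eta_{i\gets j}(1-x_j)\big],
\end{equation}
with the full threat, maximizes revenue among all BNIC and IR mechanisms. Its
revenue is $\sum_i\big(H_i(\tau_i)+\E[c_i]\big)$.
\item[(ii)] If $v_i$ has virtual value $\phi_i$ and
$\widetilde\phi_i(v_i)=\phi_i(v_i)-\sum_{j\ne i}\E[\eta_{j\gets i}\mid v_i]$ is
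non-decreasing, then $\tau_i=\widetilde\phi_i^{-1}(0)$ maximizes $H_i$.
\end{enumerate}
\end{theorem}

Here $\widetilde\phi_i^{-1}(0)$ is any point of $[\underline v_i,\bar v_i]$ with
$\widetilde\phi_i\le0$ to its left and $\widetilde\phi_i\ge0$ to its right.
Part~(i) with the thresholds of part~(ii) is exactly the theorem of ADHR. Part~(i)
also covers irregular priors, including the single-dimensional types with large
externalities that fall outside their Section~4.2.1.

The proof is in Appendix~\ref{app:main}. Each bidder's payment is split into the
harm she is spared and a remainder $q_i$. Grouping the harm by who causes it then
turns revenue into $n$ copies of the left-hand side of Lemma~\ref{lem:price}, plus
a constant.

\begin{remark}
The hypothesis on atoms cannot be dropped. Let $n=2$, $v_1=1$ and $t_2=0$, and let
$\eta_{2\gets1}$ be $0$ or $2$ with equal probability. Mechanisms of the form
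\eqref{eq:mech} earn at most $1$. At price $1$ bidder~1 is indifferent, so the
seller can serve her only when she reports $\eta_{2\gets1}=0$, charge bidder~2 a
fee of $1$, and earn $3/2$.
\end{remark}

\subsection{Revenue Maximization in Scenario 1: Incoming Externalities}

Now bidder $i$ is a buyer of $n$ services: her own access to the data, and the
exclusion of each rival. Her values and the quantities she receives are
\[
  w_{ii}=v_i,\quad z_{ii}=x_i,\qquad\text{and}\qquad
  w_{ij}=\eta_{i\gets j},\quad z_{ij}=1-x_j\quad(j\ne i),
\]
and her utility equals
\begin{equation}\label{eq:services}
  \Big(\sum_{j}w_{ij}z_{ij}-p_i\Big)-\sum_{j\ne i}w_{ij}.
\end{equation}
Staying out gives her at least $-\sum_{j\ne i}w_{ij}$, with equality under the
full threat. We assume that each $w_{ij}$ has a positive density on its interval,
and write $\phi_{ij}$ for its virtual value.

\subsubsection{Restricted-dependency mechanisms}

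ADHR say that a mechanism has \emph{restricted dependency} if each $x_j$ is a
function of $(w_{ij})_{i\in N}$ alone when all bidders participate. Payments are
not restricted.

\begin{theorem}[Optimal Restricted Mechanism, Scenario 1]\label{thm:restricted}
Every restricted-dependency BNIC and IR mechanism satisfies
\begin{equation}\label{eq:bound}
  \rev\le\sum_j\E\Big[x_j\,\phi_{jj}(v_j)
     +(1-x_j)\sum_{i\ne j}\phi_{ij}(\eta_{i\gets j})\Big].
\end{equation}
If all $\phi_{ij}$ are non-decreasing, an optimal mechanism in this class is given
by the full threat and
\begin{equation}\label{eq:mech1}
  x_j(\bt)=\mathbf 1\Big\{\phi_{jj}(v_j)\ge
     \sum_{i\ne j}\phi_{ij}(\eta_{i\gets j})\Big\},\qquad
  p_i(\bt)=\tau_{ii}\,x_i+\sum_{j\ne i}\tau_{ij}\,(1-x_j).
\end{equation}
Here $\tau_{ij}=\tau_{ij}(\bt_{-i})$ is the infimum of the bids $w_{ij}$ that give
$z_{ij}=1$, or the top of the range of $w_{ij}$ if there is no such bid.
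\end{theorem}

The proof, in Appendix~\ref{app:restricted}, bounds each payment by a sum of
one-dimensional payments and applies Lemma~\ref{lem:price} with the virtual value
as the cost.

ADHR state this theorem with $\eta+F(\eta)/f(\eta)$ in place of $\phi_{ij}(\eta)$
for $i\ne j$, both in the rule and in the monotonicity hypothesis. The change is
necessary.

\begin{proposition}\label{prop:counter}
Let $n=2$ and let all four parameters be independent and uniform on $[0,1]$. The
hypotheses of ADHR's Section~4.1.2 hold, and its rule is
$x_j=\ind{v_j-\eta_{i\gets j}\ge1/2}$, where $i\ne j$. Every BNIC and IR mechanism
with this rule earns at most $1/3$, whereas \eqref{eq:mech1} earns $2/3$.
\end{proposition}

The computation is in Appendix~\ref{app:counter}. The discrepancy comes from one
step in ADHR's Appendix~F.2.1. That step moves the base point of the payment
formula from the smallest externalities, where IR binds, to the largest, and
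treats the new integration constant as independent of the allocation. The two
constants differ by $\sum_{j\ne i}\E[x_j/f_{ij}(\eta_{i\gets j})]$, where $f_{ij}$
is the density of $\eta_{i\gets j}$. Restoring this term turns $\eta+F/f$ into
$\eta-(1-F)/f$.

\subsubsection{Single-dimensional types}

\begin{proposition}\label{prop:single}
Suppose that types and bids satisfy $\eta_{i\gets j}=\alpha v_i$ for a known
$\alpha>0$, and that each $\phi_{ii}$ is non-decreasing. Then \eqref{eq:mech1},
with the full threat, is optimal among all BNIC and IR mechanisms. Its allocation
is $x_j=\ind{\phi_{jj}(v_j)\ge\alpha\sum_{i\ne j}\phi_{ii}(v_i)}$.
\end{proposition}

The proof is in Appendix~\ref{app:single}. This is the result of ADHR's
Section~4.1.3, whose rule is thus a special case of the corrected rule
\eqref{eq:mech1}.

\section{Social Welfare Maximization}\label{sec:sw}

Welfare equals $\sum_i(v_i-c_i)x_i$. In Scenario~1, ADHR maximize it with the
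Vickrey--Clarke--Groves mechanism, and we have nothing to add. In Scenario~2 their
proof again uses the characterization of BNIC, and Lemma~\ref{lem:price} again
replaces it.

\begin{proposition}[Efficient Mechanism, Scenario 2]\label{prop:sw}
Suppose that no $v_i$ has atoms, and let $\tau_i$ maximize
$\E[(v_i-c_i)\ind{v_i\ge s}]$ over $s\in[\underline v_i,\bar v_i]$. Then
$x_i=\ind{v_i\ge\tau_i}$ maximizes expected welfare among BNIC mechanisms. With
the payments $p_i=\tau_ix_i-\sum_{j\ne i}\E[\eta_{i\gets j}x_j]-C_i$ it is BNIC,
and it is IR whenever each constant $C_i$ is at least $V_i(\emptyset;t_i)$, a
number that does not depend on $t_i$.
\end{proposition}

The proof is in Appendix~\ref{app:sw}. When $v_i-\E[c_i\mid v_i]$ is
non-decreasing, its zero crossing is a valid $\tau_i$, and we recover ADHR's
Section~3.2.

\section{Discussion of Results}\label{sec:disc}

\paragraph{What the Proof Avoids.}
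Table~\ref{tab:compare} lists the steps of the original proof of
Theorem~\ref{thm:main} and what takes their place. Quoting the classical
posted-price theorem would not remove the first step, since that theorem needs the
allocation to be a function of the value alone. The only limit in our proof of
part~(i) is the refinement of a grid. Virtual values and conditional expectations
enter only in part~(ii), to locate the maximum of a function of one variable.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.56\textwidth}p{0.38\textwidth}@{}}
\toprule
ADHR, Appendices D.2 and F.4 & This paper\\
\midrule
A counting lemma: outside countably many values, the interim allocation ignores
reported externalities & Not needed\\
Convexity and a.e.\ differentiability of utility, the envelope formula, and the
payment formula & One finite telescoping sum\\
Characterization of IR and choice of the integration constant & The first term of
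that sum\\
Exchange of integrals, then pointwise maximization under regularity & An average
is at most the maximum\\
\bottomrule
\end{tabular}
\caption{The two proofs of the main theorem.}\label{tab:compare}
\end{table}

\paragraph{Scope.}
The argument does not solve Scenario~1 with general types and unrestricted
mechanisms. ADHR show that this problem contains the optimal sale of several items
to one additive buyer.

\appendix

\section{Proof of Lemma~\ref{lem:price}}\label{app:lemma}

Adding \eqref{eq:ic} for $(t,t')$ and for $(t',t)$ shows that $v(t)>v(t')$ implies
$y(t)\ge y(t')$. Take an evenly spaced grid $a=s_0<\dots<s_m=b$ and any types
$t^0,\dots,t^m$ with $v(t^k)=s_k$. The weights
\[
  \lambda_0=y(t^0),\qquad \lambda_k=y(t^k)-y(t^{k-1})\quad(1\le k\le m)
\]
are non-negative and sum to at most $1$.

Let $t$ be a type with $s_{k-1}<v(t)<s_k$. Then $\delta=y(t)-y(t^{k-1})$ lies in
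$[0,\lambda_k]$. Sum \eqref{eq:ic} along the chain $t,t^{k-1},\dots,t^0$ and add
\eqref{eq:ir} for $t^0$. This gives
\[
  q(t)\le\sum_{l<k}\lambda_ls_l+\delta\,v(t),
  \qquad\text{while}\qquad
  y(t)=\sum_{l<k}\lambda_l+\delta .
\]
Hence, at $t$,
\[
  q-cy\le\sum_{l=0}^m\lambda_l\,(s_l-c)\ind{v\ge s_l}+\lambda_k\,|v-c| .
\]
Almost surely $v$ is not a grid point. Taking expectations, and using
$\sum_l\lambda_l\le1$ and $\max H\ge H(b)=0$, we get
\[
  \E[q-cy]\le\max_sH(s)+\max_k\E\big[\,|v-c|\,\ind{s_{k-1}<v<s_k}\big].
\]
The last term is the largest increment along the grid of
$s\mapsto\E[\,|v-c|\,\ind{v\le s}]$. This function is continuous on $[a,b]$, since
$v$ has no atoms, so the term tends to $0$ as $m\to\infty$. \qed

\section{Revenue Maximization}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Upper bound.}
For any mechanism, put $K_i=\sum_{j\ne i}\E[\eta_{i\gets j}]$ and
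\[
  y_i(t_i)=\E_{\bt_{-i}}[x_i(\bt)],\qquad
  q_i(t_i)=\E_{\bt_{-i}}\Big[p_i(\bt)
     -\sum_{j\ne i}\eta_{i\gets j}\big(1-x_j(\bt)\big)\Big].
\]
Each $\eta_{i\gets j}$ is a coordinate of $\bt_{-i}$, which is independent of
$t_i$. Therefore
\begin{equation}\label{eq:V}
  V_i(\hat t_i;t_i)=v_i\,y_i(\hat t_i)-q_i(\hat t_i)-K_i,
  \qquad V_i(\emptyset;t_i)\ge-K_i ,
\end{equation}
with equality on the right under the full threat. Since
$\sum_i\sum_{j\ne i}\eta_{i\gets j}(1-x_j)=\sum_ic_i(1-x_i)$ and $c_i$ is a
function of $t_i$,
\begin{equation}\label{eq:rev}
  \rev=\sum_i\big(\E[q_i-c_iy_i]+\E[c_i]\big).
\end{equation}
If the mechanism is BNIC and IR, then \eqref{eq:V} shows that $(y_i,q_i)$
satisfies \eqref{eq:ic} and \eqref{eq:ir}. Lemma~\ref{lem:price} gives
$\rev\le\sum_i(H_i(\tau_i)+\E[c_i])$.

\paragraph{Attainment.}
In the mechanism \eqref{eq:mech}, $x_j$ depends only on $t_j$, so
$y_i=\ind{v_i\ge\tau_i}$ and $q_i=\tau_iy_i$. By \eqref{eq:V}, a truthful bid
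yields $\max\{v_i-\tau_i,0\}-K_i$, and neither another bid nor $\emptyset$ yields
more. So the mechanism is BNIC and IR. As $\E[q_i-c_iy_i]=H_i(\tau_i)$, it attains
the bound by \eqref{eq:rev}. This proves~(i).

\paragraph{The regular case.}
By \eqref{eq:virtual}, $H_i(s)=\E[\widetilde\phi_i(v_i)\ind{v_i\ge s}]$. This is
largest when $s$ is the point where $\widetilde\phi_i$ changes sign, which
proves~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:restricted}}\label{app:restricted}

If the value in Lemma~\ref{lem:price} has virtual value $\phi$ and we take
$c=\phi(v)$, then $H\equiv0$ by \eqref{eq:virtual}. So \eqref{eq:ic} and
\eqref{eq:ir} imply
\begin{equation}\label{eq:myerson}
  \E[q]\le\E[\phi(v)\,y].
\end{equation}

\paragraph{Upper bound.}
Fix a bidder $i$, write her type as $w=(w_j)_j\in\prod_j[a_j,b_j]$, and let
$q(w)=\E_{\bt_{-i}}[p_i]$. By restricted dependency, $\E_{\bt_{-i}}[z_{ij}]$ is a
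function $y_j(w_j)$ of one coordinate. By \eqref{eq:services}, IR at the type
$a=(a_j)_j$ and BNIC for a misreport of coordinate $j$ give
\begin{equation}\label{eq:coord}
  q(a)\le\sum_ja_jy_j(a_j),\qquad
  q(s,w_{-j})\le q(s',w_{-j})+s\big(y_j(s)-y_j(s')\big).
\end{equation}
Define
\[
  q_j(s)=a_jy_j(a_j)+\sup_{w_{-j}}\big[q(s,w_{-j})-q(a_j,w_{-j})\big].
\]
The second inequality of \eqref{eq:coord} with $s'=a_j$ gives
$q_j(s)\le s\,y_j(s)$, so $q_j$ is finite and $(y_j,q_j)$ satisfies \eqref{eq:ir}.
For general $s'$, subtracting $q(a_j,w_{-j})$ from both sides and taking suprema
gives \eqref{eq:ic}. By \eqref{eq:ic}, $y_j$ and then $q_j$ are non-decreasing,
hence measurable.

Now move from $a$ to $w$ one coordinate at a time. Step $j$ raises $q$ by at most
$q_j(w_j)-a_jy_j(a_j)$, so the first inequality of \eqref{eq:coord} yields
$q(w)\le\sum_jq_j(w_j)$. Applying \eqref{eq:myerson} to each term,
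\begin{equation}\label{eq:perbidder}
  \E[p_i]\le\sum_j\E[\phi_{ij}(w_{ij})\,z_{ij}].
\end{equation}
Summing over $i$ proves \eqref{eq:bound}.

\paragraph{Attainment.}
The allocation in \eqref{eq:mech1} has restricted dependency and maximizes each
integrand of \eqref{eq:bound} pointwise. Fix $\bt_{-i}$. Then $z_{ij}$ is a
non-decreasing $\{0,1\}$-valued function of the bid $w_{ij}$ alone, with threshold
$\tau_{ij}$, and $p_i=\sum_j\tau_{ij}z_{ij}$. The bracket in \eqref{eq:services}
equals $\sum_j(w_{ij}-\tau_{ij})z_{ij}$. A truthful bid gives it its largest
possible value, $\sum_j\max\{w_{ij}-\tau_{ij},0\}\ge0$. So the mechanism is BNIC
and IR, and both properties even hold for every $\bt_{-i}$. Finally,
\eqref{eq:virtual} with $s=\tau_{ij}$ gives
$\E_{t_i}[\tau_{ij}z_{ij}]=\E_{t_i}[\phi_{ij}(w_{ij})z_{ij}]$. Hence
\eqref{eq:perbidder} and \eqref{eq:bound} hold with equality. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

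For the uniform distribution, $\phi(s)=2s-1$ and $s+F(s)/f(s)=2s$. Both are
increasing, and ADHR's rule is $x_j=\ind{2v_j-1\ge2\eta_{i\gets j}}$, as claimed.
The difference $D=v_j-\eta_{i\gets j}$ has density $1-|u|$ on $[-1,1]$, and
$\E[2\eta_{i\gets j}-1]=0$. So for this rule each of the two terms of
\eqref{eq:bound} equals
\[
  \E[2D\,x_j]=\int_{1/2}^1 2u(1-u)\,du=\frac16 .
\]
The mechanism \eqref{eq:mech1} runs, for each $j$, a second-price auction between
the bids $v_j$ and $\eta_{i\gets j}$. Each of the two auctions earns
$\E[\min\{v_j,\eta_{i\gets j}\}]=1/3$. \qed

\subsection{Proof of Proposition~\ref{prop:single}}\label{app:single}

Scaling a random variable scales its virtual value, so
$\phi_{ij}(\alpha v_i)=\alpha\,\phi_{ii}(v_i)$ for $j\ne i$. This gives the stated
form of the allocation. Let $L=1+\alpha(n-1)$. For any BNIC and IR mechanism,
\eqref{eq:services} shows that
\[
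  y(v_i)=\frac1L\,\E_{\bt_{-i}}\Big[z_{ii}+\alpha\sum_{j\ne i}z_{ij}\Big]\in[0,1],
  \qquad q(v_i)=\frac1L\,\E_{\bt_{-i}}[p_i]
\]
satisfy \eqref{eq:ic} and \eqref{eq:ir}. For this pair, \eqref{eq:myerson} is
exactly \eqref{eq:perbidder}. So \eqref{eq:bound} holds without restricted
dependency, and the attainment step of Appendix~\ref{app:restricted} applies
unchanged. \qed

\section{Welfare Maximization: Proof of Proposition~\ref{prop:sw}}\label{app:sw}

Take a BNIC mechanism, define $y_i$ and $q_i$ as in Appendix~\ref{app:main}, and
put $g_i=v_i-c_i$. Expected welfare is $\sum_i\E[g_iy_i]$. The pair $(y_i,q_i)$
satisfies \eqref{eq:ic}, so $q_i$ is bounded, and after subtracting a constant
from $q_i$ the pair also satisfies \eqref{eq:ir}. Lemma~\ref{lem:price} with the
cost $-\mu g_i$, for $\mu>0$, gives
\[
  \E[q_i]+\mu\,\E[g_iy_i]\le\bar v_i+\mu\,\E[g_i\ind{v_i\ge\tau_i}].
\]
Dividing by $\mu$ and letting $\mu\to\infty$ proves optimality. Under the stated
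payments,
$V_i(\hat t_i;t_i)=(v_i-\tau_i)\ind{\hat v_i\ge\tau_i}+C_i$. A truthful bid
maximizes this and makes it at least $C_i$, which gives BNIC and IR. \qed

\end{document}
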